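\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathbf{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{An exact adiabatic formula for non-hermitean delocalization
in arrays of wells with narrow walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disordered convection-diffusion hamiltonian delocalizes along a contour
line of the Lyapunov exponent in the complex energy plane.
We consider wells of exponentially distributed widths separated by narrow
barriers of random strength, possibly together with narrow traps and white
noise. We prove that, at all energies and at any disorder, Lyapunov exponent
and wavenumber are exactly those of a homogeneous medium, averaged over an
energy-independent distribution of its potential level.
As a consequence the mobility edge is a single monotone arc, and the localized
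region grows whenever barriers are added or strengthened.
\end{abstract}

\section{Introduction}
The hamiltonian $-(d/dx-a)^2+V(x)$, $a>0$, describes a vortex pulled across
pinning defects \cite{HN}, and a population drifting through a random habitat
\cite{NS}. Its states stay localized as long as the Lyapunov exponent
$\gamma(E)$ of the hermitean problem exceeds $a$. The line $\gamma(E)=a$ in the
plane of $E=E_r+iE_i$ is the mobility edge. For lattice models Goldsheid and
Khoruzhenko \cite{GK} proved that it carries the complex eigenvalues.

To find the shape of this line one needs $\gamma$ at complex energies.
Closed forms are known for white noise \cite{H}, for Cauchy disorder \cite{L},
and for point scatterers with a few special distributions of strength
\cite{Ni,CTT,GTT}. For a general distribution, and even for the identical
barriers of Frisch and Lloyd \cite{FL}, one has a differential equation
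\cite{Ko} from which the shape is not apparent.

Benza \cite{B} studied the two-valued potential of Benderskii and Pastur
\cite{BP}, made of segments of exponentially distributed length. When the
segments are long, an adiabatic approximation confines the logarithmic
derivative $z=\psi'/\psi$ to a one-dimensional set in the complex plane.
In this approximation he found, largely numerically, that $\gamma$ decreases
with $E_r$ and increases with $|E_i|$ and with the disorder.
His method does not reach narrow segments, and he noted that it is not
available for white noise.

Here we show that in precisely these regimes there is an \emph{exact}
one-dimensional reduction. In a homogeneous medium $V\equiv s$ the variable
$z$ rests at the stable point $\sqrt{s-E}$. For a very slowly varying potential
one would average this value over the distribution of $V(0)$. We prove that,
for a large class of $\delta$-correlated potentials,
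\begin{equation}\label{main}
\av{z(E)}=\int\sqrt{s-E}\;\mu(ds),
\end{equation}
where $\mu$ is a probability measure that does not depend on $E$, and which we
construct. The class contains white noise and Poisson arrays of barriers with
any distribution of strengths having three moments. It also contains the two
limits of the model of \cite{B} in which one kind of segment shrinks to a
point. It does not contain that model with both widths finite.

The positivity of $\mu$ gives the three trends of \cite{B} without
approximation, the disorder being measured by the density and the strength of
the barriers. It also gives the uniqueness of the mobility edge, and a modulus
of continuity for the integrated density of states that is independent of the
disorder.

Formulas of the type (\ref{main}) are familiar as a Thomas--Fermi approximation
\cite{Ka}, and one is exact in the Lloyd model \cite{L}, where $\mu$ is a Cauchy
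law. The closest monotonicity theorem we know is that of Brune, Hale and Paris
\cite{BHP} on the shift factor of repulsive Coulomb waves. Read through
Eq.~(\ref{ode}) below, it says that $\gamma$ decreases on the positive real axis
for barriers of exponentially distributed strength. We use the excursion form
of the Feynman--Kac formula, which is classical \cite{Lo,JPY}. The new point is
that its Brownian scaling turns the disorder into an infinitely divisible shift
of the energy.

Section 2 states the result and Section 3 constructs $\mu$. Sections 4 and 5
prove Eq.~(\ref{main}), first without and then with white noise.
Sections 6 and 7 treat the mobility edge and higher dimensions.

\section{Langevin formulation}
We take
\begin{equation}\label{V}
V(x)=v+\sum_j u_j\,\delta(x-x_j)-\sum_j w_j\,\delta(x-x_j')+\sqrt D\,\xi(x),
\end{equation}
where $v$ is a real constant and the other three terms are independent.
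\begin{itemize}
\item The barriers $(x_j,u_j)$, $u_j>0$, form a Poisson process of intensity
$dx\,\nu(du)$. For finite $\nu$ they cut the line into wells of independent
exponential widths.
\item The traps $(x'_j,w_j)$, $w_j>0$, form a Poisson process of intensity
$dx\,dw\int be^{-bw}\sigma(db)$. Their strengths thus follow a mixture of
exponential laws.
\item $\xi$ is a standard white noise, and $D\ge0$.
\end{itemize}
The positive measures $\nu$ and $\sigma$ on $(0,\infty)$ are arbitrary,
subject to
\[
\int(u+u^3)\,\nu(du)<\infty,\qquad \int(b^{-1}+b^{-3})\,\sigma(db)<\infty .
\]
Any of the three terms may be absent, but we assume that at least one is present.

The primitive $X(x)$ of $V$, with $X(0)=0$, is a L\'evy process with finite
third moment. For $x>0$ and imaginary $p$ one has
$\av{e^{-pX(x)}}=e^{-xpU(p)}$, where
\begin{equation}\label{U}
U(p)=v+\int\frac{1-e^{-up}}{p}\,\nu(du)+\int\frac{\sigma(db)}{p-b}-\frac{D}{2}\,p .
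\end{equation}
This function is continuous in the closed sector
$\Sigma=\{\pi/4\le\arg p\le\pi/2\}$ and holomorphic inside it. Since
$|p-b|\ge b/\sqrt2$ in $\Sigma$, it obeys there
\begin{equation}\label{bound}
|U(p)|\le A+\tfrac12D|p|,\qquad
A=|v|+\int u\,\nu(du)+\sqrt2\int\frac{\sigma(db)}{b}.
\end{equation}

Let $E_i>0$. Up to a factor, the equation $-\psi''+V\psi=E\psi$ has exactly one
solution that is square integrable at $-\infty$ \cite{Mi}. Its logarithmic
derivative $z=z_r+iz_i$ is holomorphic in $E$, depends only on the potential
to the left of $x$, and is a stationary solution of
\begin{equation}\label{ric}
dz=-(z^2+E)\,dx+dX .
\end{equation}
Green's identity gives
\begin{equation}\label{green}
-z_i(0)\,|\psi(0)|^2=E_i\int_{-\infty}^0|\psi|^2dx ,
\end{equation}
so $z$ lies in the lower half plane.

We check that $z$ has a mean. Put $R=1+\sup_{-1\le x\le0}|X(x)|$ and
$\chi=\psi'-X\psi$, so that
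\[
\psi'=X\psi+\chi,\qquad \chi'=-(X^2+E)\psi-X\chi .
\]
Let $\delta=c/R$, where $c$ is small and depends only on a bound for $|E|$.
Rescale $x$ by $\delta$ and $\chi$ by $1/\delta$. On $[-\delta,0]$ the system is
then an $O(c)$ perturbation of the free one at zero energy. With $\psi(0)=1$
this gives $\psi=\psi_1+z(0)\psi_2$, where $|\psi_1|\le2$ and
$|\psi_2(x)-x|\le\delta/4$.

If $|z(0)|\ge16/\delta$, it follows that $|\psi|\ge|z(0)|\delta/8$ on
$[-\delta,-\delta/2]$, and Eq.~(\ref{green}) yields
$|z(0)|\le128/(E_i\delta^3)$. In either case $|z(0)|\le KR^3$, with $K$ locally
bounded in the half plane $E_i>0$. Since $\av{R^3}<\infty$, the mean $\av{z(E)}$
exists and is holomorphic.

As usual \cite{JM,PF}, the Lyapunov exponent and the wavenumber are
\[
\gamma(E)=\av{z_r},\qquad k(E)=-\av{z_i},
\]
and $k(E_r+i0)=\pi N(E_r)$, where $N$ is the integrated density of states.
The lower half plane is reached through $\gamma(\bar E)=\gamma(E)$.

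The steady state of Eq.~(\ref{ric}) enters only through
\[
\varphi(q)=\av{e^{-iqz}},\qquad q\ge0 .
\]
We have $|\varphi|\le1$, $\varphi(0)=1$ and $\varphi'(0)=-i\av z$.
Let $h$ be smooth, with compact support in $(0,\infty)$. The function
$\int h(q)e^{-iqz}dq$ and its derivatives decay rapidly in the closed lower half
plane. By stationarity, the generator of Eq.~(\ref{ric}) applied to this
function has zero mean. The generator multiplies $e^{-iqz}$ by
$iq\,[z^2+E-U(iq)]$, and $z^2e^{-iqz}=-\partial_q^2e^{-iqz}$. We thus obtain,
first weakly and hence classically, the equation of \cite{FL,H,Ko}:
\begin{equation}\label{ode}
\varphi''(q)=[E-U(iq)]\,\varphi(q).
\end{equation}

We can now state the result. Let $Y(r)$, $0\le r\le1$, be the excursion of
duration one of the Brownian motion with generator $d^2/dx^2$. Let $\M$ denote
the mean over Brownian paths. All square roots are principal.

\medskip\noindent
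\textbf{Theorem.} \emph{For the potential (\ref{V}) there is a probability
measure $\mu$ on the real line such that
\begin{equation}\label{F}
F(t):=\M\exp\Big[-t\int_0^1U\big(\sqrt t\,Y(r)\big)\,dr\Big]=\int e^{-ts}\mu(ds)
\end{equation}
for $t=i\tau$, $\tau>0$. It satisfies $\int|s|^{1/2}\mu(ds)<\infty$, its support
is unbounded above, and Eq.~(\ref{main}) holds for every $E$ with $E_i>0$.}

\section{The distribution of levels}
We first show that $\Phi(t)=t\,U(\sqrt t)$, for imaginary $t$, has the
L\'evy--Khintchine form. This means that $e^{-\Phi(t)}$ is the transform
$\int e^{-ts}m(ds)$ of an infinitely divisible probability law $m$.
The constant $v$ contributes a drift, and we examine the other three terms of
Eq.~(\ref{U}) in turn.

\emph{Barriers.} For $\re t\ge0$ and $y>0$,
\begin{equation}\label{fp}
e^{-y\sqrt t}=\int_0^\infty e^{-ts}\,\frac{y\,e^{-y^2/4s}}{2\sqrt\pi\,s^{3/2}}\,ds .
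\end{equation}
Integration over $0<y<u$ gives
\begin{equation}\label{T}
\frac{1-e^{-u\sqrt t}}{\sqrt t}=\int_0^\infty e^{-ts}\,T_u(s)\,ds,\qquad
T_u(s)=\frac{1-e^{-u^2/4s}}{\sqrt{\pi s}} .
\end{equation}
The function $T_u(s)$ decreases in $s$, increases in $u$, and has integral $u$.
Integrating by parts, we get
\begin{equation}\label{bar}
\sqrt t\,\big(1-e^{-u\sqrt t}\big)=\int_0^\infty(1-e^{-ts})\,\big(-dT_u(s)\big).
\end{equation}
This is a L\'evy--Khintchine exponent with positive jumps, no drift and mean
$u$. It can therefore be integrated against $\nu$. (That the left side is such
an exponent is a case of a known closure property of Bernstein functions
\cite{SSV}. We shall need the explicit $T_u$.)

\emph{Traps.} For imaginary $t$,
\begin{equation}\label{trap}
\frac{t}{\sqrt t-b}=\frac{t}{\sqrt t+b}+\frac{2bt}{t-b^2}
=\frac{t}{\sqrt t+b}+2b\int_0^\infty(1-e^{ts})\,b^2e^{-b^2s}\,ds .
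\end{equation}
The first term is Eq.~(\ref{bar}) integrated against $be^{-bu}du$. The second is
a compound Poisson exponent with negative jumps. A population of traps thus
acts as the same population of barriers, together with random downward shifts
of the level. The mean sizes of the two terms are $1/b$ and $2/b$, so both can
be integrated against $\sigma$.

\emph{White noise.} Here the exponent is stable, with positive jumps:
\begin{equation}\label{wn}
-\frac D2\,t^{3/2}=\frac{3D}{8\sqrt\pi}\int_0^\infty(1-e^{-ts}-ts)\,s^{-5/2}\,ds .
\end{equation}

Thus $\Phi$ is a L\'evy--Khintchine exponent. In particular, with
$\omega=e^{i\pi/4}$,
\begin{equation}\label{sign}
\re\big[iU(\omega x)\big]\ge0\qquad(x\ge0).
\end{equation}

For each $y>0$ the function $tU(\sqrt t\,y)=y^{-2}\Phi(ty^2)$ is again such an
exponent, and so is any positive combination of these functions. Pass to the
limit of Riemann sums and use L\'evy's continuity theorem. For each path $Y$,
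the exponential in Eq.~(\ref{F}) is then the transform of an infinitely
divisible law $\mu_Y$. Setting $\mu=\M\mu_Y$ proves Eq.~(\ref{F}).

Each of the three kinds of disorder produces positive jumps. Hence every
$\mu_Y$, and with them $\mu$, has a support unbounded above.

Finally, $|1-e^{-\beta}|\le|\beta|$ when $\re\beta\ge0$. Together with
Eqs.~(\ref{bound}) and (\ref{sign}), this gives
\begin{equation}\label{small}
|F(i\tau)|\le1,\qquad
|1-F(i\tau)|\le\tau\Big(A+\tfrac12D\sqrt\tau\;\M\max Y\Big).
\end{equation}
Therefore, by Tonelli's theorem,
\[
\sqrt{2\pi}\int|s|^{1/2}\mu(ds)=\int_0^\infty[1-\re F(i\tau)]\,\tau^{-3/2}d\tau<\infty .
\]

\section{Barriers and traps}
In this section $D=0$, so that $|U|\le A$ in $\Sigma$. Both sides of
Eq.~(\ref{main}) are holomorphic for $E_i>0$. It is therefore enough to take
$E=i\eta$ with $\eta>3A$.

Equation (\ref{ode}) involves $U$ on the imaginary axis, whereas
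Eq.~(\ref{F}) involves it on the ray $\arg p=\pi/4$. We connect the two by a
rotation. For $\zeta\in\Sigma$, $\zeta\ne0$, consider the problem
\begin{equation}\label{ray}
f''(x)=\zeta^2\,[U(\zeta x)-E]\,f(x),\qquad f(0)=1,\qquad
f\ \text{bounded on }x\ge0 .
\end{equation}
The number $\alpha=\zeta\sqrt{-E}$ has argument in $[0,\pi/4]$, and the problem
is equivalent to
\[
f(x)=e^{-\alpha x}-\int_0^\infty
\frac{e^{-\alpha|x-x'|}-e^{-\alpha(x+x')}}{2\alpha}\,
\zeta^2U(\zeta x')f(x')\,dx' .
\]
On bounded functions this integral operator has norm at most
\[
\frac{3A|\zeta|^2}{2|\alpha|\,\re\alpha}\le\frac{3A}{\eta}<1 .
\]
So there is exactly one solution, given by a Neumann series that converges
uniformly in $\zeta$. It follows that
\[
m(\zeta):=-\frac{f'(0)}{\zeta}
=\sqrt{-E}+\zeta\int_0^\infty e^{-\alpha x}\,U(\zeta x)f(x)\,dx
\]
is continuous in $\Sigma\setminus\{0\}$ and holomorphic inside.

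Rescaling $x$ in Eq.~(\ref{ray}) shows, by uniqueness, that
$m(c\zeta)=m(\zeta)$ for $c>0$. A holomorphic function that is constant along
rays is constant. For $\zeta=i$ the solution is $\varphi$, so $m(i)=\av z$.
We conclude that $m(\omega)=\av z$.

For $\zeta=\omega$, Eq.~(\ref{ray}) reads $f''=Wf$, with
$W(x)=i[U(\omega x)-E]$. The function $W$ is bounded and continuous, and
$\re W\ge\eta$ by Eq.~(\ref{sign}). Let $B$ be the Brownian motion with generator
$d^2/dx^2$ started at $x$, and let $\tau_0$ be the time at which it first hits
the origin. Optional stopping gives
\[
f(x)=\M\exp\Big[-\int_0^{\tau_0}W(B)\Big].
\]
The density of $\tau_0$ is the one appearing in Eq.~(\ref{fp}). Hence
\[
\frac{1-f(x)}{x}=\int_0^\infty\frac{e^{-x^2/4\tau}\,d\tau}{2\sqrt\pi\,\tau^{3/2}}
\Big(1-\M\Big[e^{-\int_0^\tau W(B)}\,\Big|\,\tau_0=\tau\Big]\Big).
\]

Given $\tau_0=\tau$, the path is a three-dimensional Bessel bridge from $x$ to
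$0$. As $x\to0$ it converges in law to the excursion
$\sqrt\tau\,Y(\cdot/\tau)$ \cite{RY}. The bracket is bounded in modulus by
$\min(2,\tau\sup|W|)$, so dominated convergence applies. Since
$\omega\sqrt\tau=\sqrt{i\tau}$, the limit is
\begin{equation}\label{exc}
\omega\,\av z=\int_0^\infty\frac{1-e^{iE\tau}F(i\tau)}{2\sqrt\pi\,\tau^{3/2}}\,d\tau .
\end{equation}

Now insert Eq.~(\ref{F}) and use
\[
\int_0^\infty\frac{1-e^{-\beta\tau}}{2\sqrt\pi\,\tau^{3/2}}\,d\tau=\sqrt\beta,
\qquad \beta=i(s-E),\quad \re\beta=E_i>0 .
\]
The integral of the modulus is $O(|\beta|^{1/2})$, so the moment bound of
Section 3 allows us to exchange the integrals. Since
$\sqrt{i(s-E)}=\omega\sqrt{s-E}$, the right side of Eq.~(\ref{exc}) equals
$\omega\int\sqrt{s-E}\,\mu(ds)$. This last computation is valid for any $D$ and
any $E_i>0$. Equations (\ref{main}) and (\ref{exc}) are thus equivalent, and both
are proved for $D=0$ in the whole half plane.

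\section{White noise case}
Let $D>0$, and fix $E$ with $E_i>0$. We replace the white noise by barriers of
strength $n^{-1/2}$ and density $Dn$, and subtract their mean $D\sqrt n$ from
$v$. The last term of Eq.~(\ref{U}) becomes
\[
D\Big[\,n\,\frac{1-e^{-p/\sqrt n}}{p}-\sqrt n\,\Big].
\]
For $\re p\ge0$ this is bounded in modulus by $D|p|/2$, and it tends to $-Dp/2$
locally uniformly. The corresponding functions $F_n$ therefore converge to $F$,
and they obey Eq.~(\ref{small}) uniformly in $n$. So the right side of
Eq.~(\ref{exc}) passes to the limit.

For the left side, the functions $\varphi_n$ satisfy $|\varphi_n|\le1$ and
$\varphi_n(0)=1$. By Eq.~(\ref{ode}) their second derivatives are locally
uniformly bounded, and hence so are their first derivatives. Every subsequence
thus has a further subsequence converging locally in $C^1$ to a bounded solution
of the limiting Eq.~(\ref{ode}), with value one at the origin. It remains to show
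that such a solution is unique.

Suppose that the difference $f$ of two such solutions is not zero, and put
$J=\im(f'\bar f)$. Then $J(0)=0$. We have $\im U(iq)\le0$, because
$|\av{e^{-iqX(1)}}|\le1$. Consequently
\[
J'=\im[E-U(iq)]\,|f|^2\ge E_i|f|^2 ,
\]
and $J>0$ for $q>0$.

The function $f$ is bounded and $|f''|\le K(1+q)$. Interpolation on intervals of
length $(1+q)^{-1/2}$ gives $|f'|^2\le K'(1+q)$. From $J\le|f||f'|$ we then obtain
\[
-\Big(\frac1J\Big)'\ge\frac{E_i}{K'(1+q)} .
\]
The right side is not integrable, which contradicts $1/J>0$. Hence
$\varphi_n'(0)\to\varphi'(0)$, and Eq.~(\ref{exc}) holds for $D>0$.
This completes the proof of the theorem.

For pure white noise, $\mu$ is the law of $(D\mathcal A/2)^{2/3}Z$. Here
$\mathcal A=\int_0^1Y$ is the excursion area, and $Z$ is an independent stable
variable with transform $\exp(t^{3/2})$. As a check, $\M\mathcal A=\sqrt\pi/2$
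gives $\mu((s,\infty))\sim\frac D8s^{-3/2}$. Equation (\ref{real}) below then
returns the known high energy law $\gamma\sim D/(8E_r)$.

\section{Mobility edge}
The right side of Eq.~(\ref{main}) extends continuously to the real axis. The
Lyapunov exponent is subharmonic in the whole plane \cite{CS}, and so is
$\int\re\sqrt{s-E}\,\mu(ds)$. Two subharmonic functions that agree off a line
agree everywhere. Therefore, for every real energy,
\begin{equation}\label{real}
\gamma(E_r)=\int_{s>E_r}\!\!\sqrt{s-E_r}\;\mu(ds),\qquad
N(E_r)=\frac1\pi\int_{s<E_r}\!\!\sqrt{E_r-s}\;\mu(ds).
\end{equation}
The levels above the energy determine the localization length, and the levels
below it determine the number of states.

\emph{Dependence on the energy.} For $E_i>0$ the number $1/\sqrt{s-E}$ lies in
the open first quadrant. The same is then true of
\[
g(E)=-\frac{d\av z}{dE}=\int\frac{\mu(ds)}{2\sqrt{s-E}} .
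\]
The Cauchy--Riemann equations give
\begin{equation}\label{mono}
-\frac{\partial\gamma}{\partial E_r}=\frac{\partial k}{\partial E_i}=\re g>0,\qquad
\frac{\partial\gamma}{\partial E_i}=\frac{\partial k}{\partial E_r}=\im g>0 .
\end{equation}
On the real axis, Eq.~(\ref{real}) shows that $\gamma$ decreases from $+\infty$
to $0$. The decrease is strict, because the support of $\mu$ is unbounded above.

\emph{Shape of the edge.} For every $a>0$ there is thus exactly one real $E_c$
with $\gamma(E_c)=a$. At fixed $E_r$, the exponent $\gamma$ increases strictly to
infinity with $E_i$. The line $\gamma=a$ therefore has no points with $E_r<E_c$,
and exactly one point in the upper half plane for each $E_r>E_c$. It is the arc
\[
E=E_r\pm i\,h(E_r),\qquad E_r\ge E_c .
\]
By continuity $h(E_r)\to0$ as $E_r\downarrow E_c$. By the implicit function
theorem $h$ is real analytic for $E_r>E_c$, and
\[
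h'=\frac{\re g}{\im g}>0 .
\]
So the edge has no isolated loops and never returns to the real axis, whatever
the convection and the disorder. By Eq.~(\ref{mono}) the wavenumber increases
along the upper branch, starting from $\pi N(E_c)$.

\emph{Dependence on the disorder.} Take two arrays that differ only in their
barriers, and suppose that
\[
\nu((u,\infty))\le\tilde\nu((u,\infty))\qquad\text{for all }u>0 .
\]
This covers both the addition of barriers and an increase of their strengths.
We claim that
\begin{equation}\label{comp}
\gamma(E)\le\tilde\gamma(E),\qquad k(E)\ge\tilde k(E)\qquad
\text{for all }E\text{ with }E_i\ge0 .
\end{equation}

Fix the path $Y$. By Eqs.~(\ref{T}) and (\ref{bar}), the barriers contribute to
the level $s$ the sum of the points of a Poisson process. The mean number of
these points above a value $y$ is
\[
\mathcal T(y)=\int_0^1\frac{dr}{Y(r)^2}\int T_u\big(y/Y(r)^2\big)\,\nu(du).
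\]
Since $T_u$ increases from zero with $u$, the hypothesis gives
$\mathcal T\le\tilde{\mathcal T}$.

The points can be realized as $\sup\{y:\mathcal T(y)>\Gamma_j\}$, where the
$\Gamma_j$ form a Poisson process of unit rate on the half line. Use the same
$\Gamma_j$ for both arrays, and the same independent contributions from traps and
white noise. This couples the two levels so that $s\le\tilde s$. Both the real
and the imaginary part of $\sqrt{s-E}$ are nondecreasing in $s$, which proves
Eq.~(\ref{comp}). In particular the localized region $\gamma>a$ can only grow,
and $E_c\le\tilde E_c$.

\emph{Density of states.} For real $E,E'$ the boundary values of the square root
satisfy $|\sqrt{s-E}-\sqrt{s-E'}|\le|E-E'|^{1/2}$. Averaging over $\mu$ gives
\begin{equation}\label{holder}
[\gamma(E)-\gamma(E')]^2+\pi^2[N(E)-N(E')]^2\le|E-E'| .
\end{equation}
No parameter of the disorder appears in this bound. It becomes an equality for
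$V=0$ and $E\le0\le E'$. If only barriers are present and $v=0$, then $\mu$ lives
on $[0,\infty)$. In that case Eq.~(\ref{real}) also shows that $N(E)/\sqrt E$ is
nondecreasing for $E>0$.

\section{Walls in higher dimension}
For barriers, the statement about $N$ extends to any dimension $d$. Consider
\[
H=-\Delta+\sum_j u_j\,\delta(\mathbf n_j\cdot\mathbf r-x_j).
\]
The triples $(x_j,u_j,\mathbf n_j)$ are Poisson with intensity
$dx\,\nu(du)\,P(d\mathbf n)$, where $P$ is a probability measure on unit vectors.
The wells are now the cells of a random array of hyperplanes. Let $dN$ be the
averaged local spectral measure, so that $\int e^{-tE}dN=\av{e^{-tH}(0,0)}$.

Let $\ell_{\mathbf n}(y)$ be the occupation density of the projection on
$\mathbf n$ of a Brownian bridge of duration one. For a bridge of duration $t$
the occupation density is $\sqrt t\,\ell_{\mathbf n}(x/\sqrt t)$. The
Feynman--Kac formula and the Poisson average then give, for real $t>0$,
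\[
\av{e^{-tH}(0,0)}=\frac{1}{(4\pi t)^{d/2}}\,
\M\exp\Big[-\!\int\! P(d\mathbf n)\,\nu(du)\,dy\;
\sqrt t\,\big(1-e^{-u\ell_{\mathbf n}(y)\sqrt t}\big)\Big].
\]
The integrand is Eq.~(\ref{bar}) with $u$ replaced by $u\ell_{\mathbf n}(y)$. The
total mean is $\int u\,\nu(du)<\infty$, because $\int\ell_{\mathbf n}\,dy=1$.
The Brownian mean is therefore the Laplace transform of a probability measure
$\mu_d$ on $[0,\infty)$. Inverting the transform, we find
\[
N(E)=\frac{1}{(4\pi)^{d/2}\,\Gamma(1+d/2)}\int_{s<E}(E-s)^{d/2}\,\mu_d(ds).
\]
For $d\ge2$ the density of states thus exists, is nondecreasing in the energy,
and never exceeds the free one. For $d=2$ it equals $\mu_2([0,E])/4\pi$.

\section{Conclusions}
We considered arrays of wells with narrow walls, together with narrow traps and
white noise. The steady state of the Langevin equation lives in the complex
plane. Its mean is nevertheless exactly an average over the curve of stable
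points $\sqrt{s-E}$, with a positive weight that is the same at all energies.
No small parameter is involved.

For this class, the trends observed in \cite{B} follow from
Eqs.~(\ref{mono}) and (\ref{comp}). The mobility edge is one arc, which opens
monotonically from a single real energy.

The restriction to narrow walls cannot simply be dropped. Take rectangular
barriers of height $V_0$ and fixed width $l$ between wells of exponential width.
At the energies $V_0+(n\pi/l)^2$ each barrier has transfer matrix $\pm1$, so
$\gamma$ vanishes, as at the critical energies of \cite{DSS}. Equation
(\ref{real}) would force $\gamma$ to vanish at all higher energies. This is
impossible, since $\gamma>0$ almost everywhere for a nondeterministic potential
\cite{PF}.

When the barrier widths are finite but exponentially distributed, as in
\cite{BP,B}, this obstruction is absent. We have not determined whether
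Eq.~(\ref{main}) holds in that case with a positive $\mu$.

\end{document}
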